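\documentclass[a4paper,12pt]{article}
\usepackage{amssymb,amsmath,amsthm,indentfirst}
\allowdisplaybreaks

\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{pro}[theo]{Proposition}
\newtheorem{prob}{Problem}
\newcommand{\N}{\mathbb N}
\newcommand{\cS}{\mathcal S}

\begin{document}

\title{Compare list packing functions of graphs with their classical packing functions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In [Enumer. Comb. Appl. 5:3 (2025), \#S2R20], Kaul and Mudrock asked whether the list packing function $P^\star_l(G,q,k)$ of every graph $G$ equals its classical packing function $P^\star(G,q,k)$ for all $k\le q$ once $q$ is large enough. In this article, we prove that the answer is yes, and that $q\ge 8.4\Delta$ suffices, where $\Delta$ is the maximum degree of $G$. This condition is best possible up to the constant factor. For $k=1$ we weaken it further: the list-color function $P_l(G,q)$ equals the chromatic polynomial $P(G,q)$ whenever $q\ge 4.4\Delta$, which improves the condition $q\ge 23.41\Delta$ of Zhang and Dong.
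\end{abstract}

\section{Introduction}\label{sec1}

All graphs in this article are finite and simple, and have at least one edge. The vertex set and edge set of a graph $G$ are written $V(G)$ and $E(G)$. Colors are taken from the set $\N$ of positive integers, and $[q]$ stands for $\{1,\dots,q\}$. A \textit{path of length $r$} is a sequence $v_0v_1\cdots v_r$ of distinct vertices in which consecutive vertices are adjacent. In particular, a path and its reverse are counted separately.

\subsection{List-color functions and list packing functions}

The \textit{chromatic polynomial} $P(G,q)$, due to Birkhoff~\cite{birk}, counts the proper colorings of $G$ with colors in $[q]$. In list-coloring, which goes back to Vizing~\cite{vizing} and to Erd\H{o}s, Rubin and Taylor~\cite{erdos}, each vertex has its own colors. A \textit{$q$-assignment} $L$ gives each vertex $v$ a set $L(v)$ of $q$ colors, and an \textit{$L$-coloring} is a proper coloring in which each $v$ receives a color of $L(v)$. Let $P(G,L)$ be the number of $L$-colorings. Its minimum over all $q$-assignments is the \textit{list-color function} $P_l(G,q)$ of Kostochka and Sidorenko~\cite{kosto}.

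Cambie, Cames van Batenburg, Davies and Kang~\cite{packing} initiated the study of disjoint list-colorings. An \textit{$L$-packing of size $k$} is a set of $k$ $L$-colorings, no two of which agree at any vertex. Let $P^\star(G,L,k)$ be the number of such packings. For $k\in[q]$, Kaul and Mudrock~\cite{KM} defined the \textit{list packing function} $P_l^\star(G,q,k)$ as the minimum of $P^\star(G,L,k)$ over all $q$-assignments $L$, and the \textit{classical packing function} $P^\star(G,q,k)$ as its value when every list is $[q]$. For $k=1$ these functions are $P_l(G,q)$ and $P(G,q)$. For $k=q$, a packing uses every color of every list.

For a $q$-assignment $L$ and an edge $e=uv$, put
$$
\alpha(e,L)=q-|L(u)\cap L(v)|,\qquad \alpha(L)=\sum_{e\in E(G)}\alpha(e,L).
$$
Thus $\alpha(L)=0$ exactly when $L$ is constant on each component of $G$.

\subsection{Results}

Donner~\cite{donner} proved in 1992 that $P_l(G,q)=P(G,q)$ for all large $q$. Explicit conditions on $q$ were found by Thomassen~\cite{thom} and by Wang, Qian and Yan~\cite{wang17}, and Dong and Zhang~\cite{DZ} reduced them to $q\ge |E(G)|-1$. The first condition linear in the maximum degree was obtained recently by Zhang and Dong.

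\begin{theo}[\cite{ZD}]\label{thZD}
Let $G$ be a connected graph with maximum degree $\Delta\ge 3$. If $q\ge 23.41\Delta$, then $P(G,L)\ge P(G,q)\exp(10^{-6}\alpha(L)/q^2)$ for every $q$-assignment $L$ of $G$.
\end{theo}

Kaul and Mudrock asked whether Donner's theorem extends to packings of all sizes, and singled out the case $k=q$.

\begin{prob}[\cite{KM}]\label{prob1}
Does every graph $G$ admit an $N\in\N$ such that $P^\star_l(G,q,k)=P^\star(G,q,k)$ for all $q\ge N$ and all $k\in[q]$?
\end{prob}

They settled the case in which $G$ is a tree and $k=q$. By regarding packings as colorings of the Cartesian product $G\,\square\,K_k$, they also obtained the following result.

\begin{theo}[\cite{KM}]\label{thKM}
If $G$ has $n$ vertices and $m$ edges, then $P^\star_l(G,q,k)=P^\star(G,q,k)$ whenever $q\ge nk(k-1)/2+mk-1$.
\end{theo}

Applying Theorem~\ref{thZD} to the same product gives the condition $q\ge 23.41(\Delta+k-1)$, which still confines $k$ to a small fraction of $q$. In Section~\ref{sec4}, we answer Problem~\ref{prob1} in full.

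\begin{theo}\label{main}
Let $G$ be a graph with maximum degree $\Delta$, and let $q\ge 8.4\Delta$. For every $k\in[q]$ and every $q$-assignment $L$ of $G$,
\begin{equation}\label{eqmain}
P^\star(G,L,k)\ge P^\star(G,q,k)\exp\left(\frac{k\,\alpha(L)}{64q^2}\right).
\end{equation}
Hence $P^\star_l(G,q,k)=P^\star(G,q,k)$, and $L$ attains the minimum if and only if it is constant on each component of $G$.
\end{theo}

In Section~\ref{sec3}, the same argument yields an improvement of Theorem~\ref{thZD}.

\begin{theo}\label{main1}
Let $G$ be a graph with maximum degree $\Delta$, and let $q\ge 4.4\Delta$. For every $q$-assignment $L$ of $G$,
$$
P(G,L)\ge P(G,q)\exp\left(\frac{\alpha(L)}{64q^2}\right).
$$
Hence $P_l(G,q)=P(G,q)$.
\end{theo}

Section~\ref{sec5} shows that neither $8.4$ nor $4.4$ can be replaced by a constant less than $1$.

Our plan comes from the work of Dong and Zhang on graphs~\cite{DZ} and uniform hypergraphs~\cite{DZh}, which refines that of~\cite{wang17}. They charge every term of the comparison between $L$ and the constant assignment to individual edges, with weights $\alpha(e,L)$. The coefficient of each edge is then independent of $L$, and the gain from the edge itself outweighs the losses from larger configurations containing it.

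In those papers the terms come from the broken-cycle expansion, which is hard to control for $G\,\square\,K_q$, as this graph has maximum degree at least $q$. We obtain the terms instead by shifting one color to another. Shifting is a classical tool of extremal set theory~\cite{frankl}, and Kaul, Mudrock and Straub~\cite{KMS} applied it to lists on unlabeled edgeless graphs. In our setting a shift may increase the number of packings, and the charging argument finds one that decreases it. The terms are identified by Kempe changes, and are estimated by switchings of the kind used to count Latin rectangles~\cite{GM}.

Theorems~\ref{main} and~\ref{main1} are both deduced from Proposition~\ref{key}.

\section{A lower bound of $P^\star(G,L,k)/P^\star(G,q,k)$}\label{sec2}

Throughout this section, $G=(V,E)$ has $n$ vertices and maximum degree $\Delta$, $L$ is a $q$-assignment of $G$, and $k\in[q]$. Let
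$$
h=\min\{k,2\},\qquad t=q-h\Delta,\qquad s=q-(2h-1)\Delta,
$$
and assume that $q\ge 3h\Delta$. Then $t\ge 2h\Delta\ge h^2\Delta$ and $s\ge (h+1)\Delta$. Define
\begin{equation}\label{gp}
g=\frac{k}{q^2}\exp\left(-\frac{2h\Delta}{t}\right),
\qquad
p_r=\frac{k}{(q-\Delta)s^r}\quad (r\ge 2).
\end{equation}
All these numbers lie in $(0,1)$. For $r\ge 2$, let
$$
w_r=\begin{cases}
2^{r-2},&\text{if }k\ge 2,\\
1,&\text{if $k=1$ and $r$ is even},\\
0,&\text{if $k=1$ and $r$ is odd}.
\end{cases}
$$
We shall bound $P^\star(G,L,k)$ from below in terms of
\begin{equation}\label{defF}
F(\Delta,q,k)=g-\sum_{r\ge 2}w_rp_r\Delta^{r-1}.
\end{equation}
The series converges since $s>h\Delta$.

\subsection{Arrangements and shifts}

An \textit{$L$-arrangement} is a family $\pi=(\pi_v)_{v\in V}$ of bijections $\pi_v:L(v)\to[q]$. We call $\pi_v(c)$ the \textit{position} of $c$ at $v$. To \textit{exchange} colors $c$ and $d$ at $v$ is to swap their positions at $v$; the trivial exchange with $c=d$ is allowed. For $uv\in E$, $c\in L(u)$ and $d\in L(v)$, we say that $(u,c)$ \textit{meets} $(v,d)$ if
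$$
\pi_u(c)=\pi_v(d)\le k.
$$
Let $\Omega(L)$ be the set of $L$-arrangements in which no two pairs $(u,c)$ and $(v,c)$ with the same color meet. In such an arrangement, the colors in positions $1,\dots,k$ form an ordered $L$-packing, and the remaining positions are unrestricted. Hence
\begin{equation}\label{omega}
|\Omega(L)|=k!\,\big((q-k)!\big)^n\,P^\star(G,L,k).
\end{equation}

Let $(a,b)$ be an ordered pair of distinct colors in $\bigcup_{v\in V}L(v)$. Let $A$, $B$ and $C$ be the sets of vertices $v$ for which $L(v)\cap\{a,b\}$ equals $\{a\}$, $\{b\}$ and $\{a,b\}$, respectively. The \textit{shift} $L'=L_{a,b}$ is the $q$-assignment obtained from $L$ by replacing $b$ with $a$ in the list of every vertex of $B$. The sets $A,B,C$ will always refer to $L$.

For $r\ge 1$, let $N_r(a,b)$ be the number of paths $v_0v_1\cdots v_r$ such that
\begin{equation}\label{path}
v_0\in A,\qquad v_1,\dots,v_{r-1}\in C,\qquad v_r\in B.
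\end{equation}
So $N_1(a,b)$ counts the edges between $A$ and $B$. The shift lowers $\alpha(e,L)$ by one on these edges and preserves it on all others. Thus
\begin{equation}\label{drop}
\alpha(L')=\alpha(L)-N_1(a,b).
\end{equation}

For an $L$-arrangement or $L'$-arrangement $\pi$, let $G_\pi$ be the graph on $A\cup B\cup C$ whose edges are those $uv\in E$ for which $(u,c)$ meets $(v,d)$ for some $c,d\in\{a,b\}$. Call $\pi$ \textit{separated} if no component of $G_\pi$ intersects both $A$ and $B$. Let $\Omega^0(L)$ and $\Omega^0(L')$ be the sets of separated members of $\Omega(L)$ and $\Omega(L')$.

\begin{lem}\label{kempe}
$|\Omega^0(L)|=|\Omega^0(L')|$.
\end{lem}

\begin{proof}
Let $\pi\in\Omega^0(L)$, and let $W$ be the set of vertices in the components of $G_\pi$ that intersect $B$. Then $B\subseteq W\subseteq B\cup C$. At every vertex of $W$, rename $a$ as $b$ and $b$ as $a$. This gives an $L'$-arrangement $\pi'$.

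At each vertex, the set of positions holding a color of $\{a,b\}$ is unchanged, so $G_{\pi'}=G_\pi$. If $(u,c)$ meets $(v,d)$ in $\pi$, where $c,d\in\{a,b\}$, then $c\ne d$, and $W$ contains both or neither of $u$ and $v$. These two colors therefore remain distinct. No other color is affected, so $\pi'\in\Omega^0(L')$. The same rule maps $\Omega^0(L')$ into $\Omega^0(L)$, and the two maps are inverse to each other.
\end{proof}

The next two subsections compare $\Omega^0(L)$ with $\Omega(L)$, and $\Omega^0(L')$ with $\Omega(L')$.

\subsection{The gain from edges between $A$ and $B$}

Let $D$ be any set of edges between $A$ and $B$. We declare the following pairs to be in \textit{conflict}:
\begin{itemize}
\item $(x,c)$ and $(y,c)$, for $xy\in E$ and $c\in L(x)\cap L(y)$;
\item $(x,a)$ and $(y,b)$, for $xy\in D$ with $x\in A$ and $y\in B$.
\end{itemize}
In the second case $b\notin L(x)$ and $a\notin L(y)$. Hence the conflicts across any one edge form a matching between the two lists.

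Let $\Omega_D$ be the set of $L$-arrangements in which no conflicting pairs meet. In an arrangement $\pi$, a neighbor $y$ of $x$ \textit{blocks} $(x,c)$ at position $i$ if $i\le k$ and $\pi_y(d)=i$ for some $(y,d)$ in conflict with $(x,c)$. By the matching property, $y$ blocks at most one color of $x$ at each position, and blocks each color of $x$ at no more than one position.

\begin{lem}\label{marg}
Suppose that $\Omega_D\ne\emptyset$, and choose $\pi\in\Omega_D$ uniformly at random. Let $x\in V$, $c\in L(x)$ and $i\in[k]$. Given all $\pi_y$ with $y\ne x$, the probability that $\pi_x(c)=i$ is at most $1/t$. If $\pi_x(c_0)$ is also given for one color $c_0\in L(x)\setminus\{c\}$, then this probability is at most $1/(t-1)$.
\end{lem}

\begin{proof}
Take $\pi\in\Omega_D$ with $\pi_x(c)=i$, and exchange $c$ with a color $d$ at $x$. The result lies in $\Omega_D$ unless $(x,d)$ is blocked at position $i$, or $(x,c)$ is blocked at position $\pi_x(d)$. Each obstruction excludes at most $\Delta$ colors $d$. If $k=1$, the second excludes none, because $(x,c)$ is not blocked at position $i=1$.

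So at least $q-h\Delta=t$ exchanges give members of $\Omega_D$, and at least $t-1$ of them do not move $c_0$. The result determines $d$, as the color in position $i$ at $x$, and hence determines $\pi$. Both bounds follow.
\end{proof}

\begin{lem}\label{oneedge}
If $uv\in E\setminus D$, $u\in A$ and $v\in B$, then $|\Omega_{D\cup\{uv\}}|\le(1-g)|\Omega_D|$.
\end{lem}

\begin{proof}
We may assume that $\Omega_D\ne\emptyset$. Choose $\pi\in\Omega_D$ uniformly at random, fix $i\in[k]$, and put
$$
\theta=\left(1-\frac ht\right)^{\Delta-1}\left(1-\frac{h-1}{t-1}\right).
$$
We claim that
\begin{equation}\label{two}
\Pr(\pi_u(a)=i)\ge\frac{\theta}{q},
\qquad
\Pr(\pi_v(b)=i\mid \pi_u(a)=i)\ge\frac{\theta}{q}.
\end{equation}

For the first inequality, obtain $\pi^*$ from $\pi$ by exchanging $a$ at $u$ with the color $c$ in position $i$. Then $\pi^*_u(a)=i$, and each $\pi^*$ arises from at most $q$ arrangements $\pi$. So it suffices to prove that $\Pr(\pi^*\in\Omega_D)\ge\theta$.

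Condition on $\pi_u$, and let $j=\pi_u(a)$. For each neighbor $y$ of $u$, let $X_y$ be the event that $y$ blocks $(u,a)$ at position $i$ or blocks $(u,c)$ at position $j$. If no $X_y$ occurs, then $\pi^*\in\Omega_D$. The event $X_y$ depends only on $\pi_y$, and is a union of at most $h$ events of the form $\pi_y(d)=i'$ with $i'\in[k]$. Indeed, when $k=1$, either $j>k$ or $(c,j)=(a,i)$. For $y=v$ there are at most $h-1$ such events, since $(u,a)$ has no conflict at $v$.

By Lemma~\ref{marg}, given all $\pi_z$ with $z\ne y$, the probability of $X_y$ is at most $h/t$ for $y\ne v$, and at most $(h-1)/t$ for $y=v$. Taking the neighbors one at a time, we see that no $X_y$ occurs with probability at least $\theta$.

For the second inequality, condition on $\pi_u(a)=i$ throughout, and repeat the argument with $(u,a)$ and $(v,b)$ interchanged. The exchange now takes place at $v$, so it preserves the condition. The bound $h/t$ still holds for each neighbor $y\ne u$ of $v$. The event $X_u$ is a union of at most $h-1$ events $\pi_u(d)=i'$, and here $d\ne a$ because $(u,a)$ has no conflict at $v$. The second part of Lemma~\ref{marg}, with $c_0=a$, bounds its conditional probability by $(h-1)/(t-1)$. This proves (\ref{two}).

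As $1-z\ge\exp(-z/(1-z))$ for $0\le z<1$, and $t\ge h^2\Delta$, we have
$$
\theta\ge\exp\left(-\frac{h\Delta-1}{t-h}\right)\ge\exp\left(-\frac{h\Delta}{t}\right).
$$
Multiplying the inequalities in (\ref{two}) and summing over $i\in[k]$, we find that $(u,a)$ meets $(v,b)$ with probability at least $k\theta^2/q^2\ge g$.
\end{proof}

\begin{pro}\label{gain}
$|\Omega^0(L)|\le(1-g)^{N_1(a,b)}|\Omega(L)|$.
\end{pro}

\begin{proof}
We have $\Omega_\emptyset=\Omega(L)$, and $\Omega^0(L)\subseteq\Omega_D$ when $D$ consists of all edges between $A$ and $B$. Add these edges one by one and apply Lemma~\ref{oneedge}.
\end{proof}

\subsection{The loss from longer paths}

Write $\bar a=b$ and $\bar b=a$. A \textit{chain} of length $r$ consists of a path $v_0v_1\cdots v_r$ satisfying (\ref{path}) and colors $c_1,\dots,c_r\in\{a,b\}$ with $c_1=b$ and $c_r=a$. If $k=1$, we also require that $c_{j+1}=\bar c_j$ for all $j\in[r-1]$. Every chain has length at least $2$, and there are $w_rN_r(a,b)$ chains of length $r$. An arrangement $\pi\in\Omega(L')$ \textit{realizes} the chain if
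\begin{equation}\label{real}
(v_{j-1},\bar c_j)\ \text{ meets }\ (v_j,c_j)\qquad\text{for }j=1,\dots,r.
\end{equation}

\begin{lem}\label{chain}
Every $\pi\in\Omega(L')\setminus\Omega^0(L')$ realizes some chain.
\end{lem}

\begin{proof}
A shortest path $v_0\cdots v_r$ from $A$ to $B$ in $G_\pi$ satisfies (\ref{path}). Since pairs with equal colors do not meet, (\ref{real}) holds for some $c_1,\dots,c_r\in\{a,b\}$. Neither $L'(v_0)$ nor $L'(v_r)$ contains $b$, so $c_1=b$ and $c_r=a$. If $k=1$ and $j\in[r-1]$, then both $c_j$ and $\bar c_{j+1}$ have position $1$ at $v_j$, so they are equal.
\end{proof}

\begin{lem}\label{onechain}
Fix any set of chains, and let $\cS$ be the set of members of $\Omega(L')$ realizing none of them. Then every chain of length $r$ is realized by at most $p_r|\cS|$ members of $\cS$.
\end{lem}

\begin{proof}
We first describe some exchanges that preserve membership in $\cS$. Let $\pi\in\cS$, $v\in V$ and $c\in L'(v)\cap\{a,b\}$. Call a color $d\in L'(v)\setminus\{a,b\}$ \textit{safe} for $(v,c)$ if
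\begin{enumerate}
\item[(a)] no neighbor of $v$ has $d$ in position $\pi_v(c)$; and
\item[(b)] $\pi_v(d)>k$, or no neighbor of $v$ has $a$ or $b$ in position $\pi_v(d)$.
\end{enumerate}
After $c$ is exchanged with a safe color $d$ at $v$, the pair $(v,d)$ meets no pair of color $d$, and $(v,c)$ meets no pair of color $a$ or $b$. So the result lies in $\Omega(L')$, and any chain it realizes is also realized by $\pi$. Hence it lies in $\cS$.

Now fix a chain of length $r$. For $0\le j\le r$, let $\cS_j$ be the set of $\pi\in\cS$ that satisfy $\pi_{v_0}(a)\le k$ and the first $j$ conditions of (\ref{real}). We have to bound $|\cS_r|$.

Let $j\in[r]$, $\pi\in\cS_j$ and $i=\pi_{v_j}(c_j)$. The list $L'(v_j)$ has at least $q-2$ colors outside $\{a,b\}$. The neighbor $v_{j-1}$ has $\bar c_j$ in position $i$, so at most $\Delta-1$ of these colors violate (a) for $(v_j,c_j)$. At most $2\Delta$ violate (b), and none does if $k=1$. Thus the number of safe colors is at least
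$$
q-2-(\Delta-1)-2(h-1)\Delta=s-1.
$$
Including the trivial exchange, we have at least $s$ exchanges of $c_j$ at $v_j$, each of which gives a member of $\cS_{j-1}$. The result determines $i$, as the position of $\bar c_j$ at $v_{j-1}$, and so it determines both the exchange and $\pi$. Therefore
\begin{equation}\label{step}
s|\cS_j|\le|\cS_{j-1}|.
\end{equation}

Next let $\pi\in\cS_0$. Since $b\notin L'(v_0)$, the $q-k$ colors with positions greater than $k$ at $v_0$ lie outside $\{a,b\}$. All but at most $\Delta$ of them are safe for $(v_0,a)$. Exchanging $a$ with one of these safe colors gives a member of $\cS\setminus\cS_0$. Each member arises at most $k$ times, at most once for each former position of $a$. Hence
$$
(q-k-\Delta)|\cS_0|\le k\big(|\cS|-|\cS_0|\big),
$$
which holds trivially if $q-k-\Delta\le 0$. It follows that $|\cS_0|\le k|\cS|/(q-\Delta)$, and (\ref{step}) gives $|\cS_r|\le p_r|\cS|$.
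\end{proof}

\begin{pro}\label{loss}
$\displaystyle |\Omega^0(L')|\ge|\Omega(L')|\prod_{r\ge2}(1-p_r)^{w_rN_r(a,b)}$.
\end{pro}

\begin{proof}
Start with $\Omega(L')$, take the chains in any order, and for each one delete the remaining arrangements that realize it. By Lemma~\ref{onechain}, a chain of length $r$ deletes a fraction at most $p_r$ of the current set. By Lemma~\ref{chain}, every arrangement left at the end is separated.
\end{proof}

\subsection{Charging paths to edges}

We now let $(a,b)$ range over all ordered pairs of distinct colors in $\bigcup_{v\in V}L(v)$, and charge each path to its two end edges.

\begin{lem}\label{charge}
For every $r\ge 2$,
$$
\sum_{(a,b)}N_r(a,b)\le 2\Delta^{r-1}\sum_{e\in E}\alpha(e,L)^2
=\Delta^{r-1}\sum_{(a,b)}N_1(a,b).
$$
\end{lem}

\begin{proof}
A path $uv$ is counted by $N_1(a,b)$ if and only if $a\in L(u)\setminus L(v)$ and $b\in L(v)\setminus L(u)$. There are $\alpha(uv,L)^2$ such pairs, and each edge gives two paths. This proves the equality.

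Let $v_0\cdots v_r$ be a path with first edge $e$ and last edge $e'$. If it is counted by $N_r(a,b)$, then $b\in L(v_1)\setminus L(v_0)$ and $a\in L(v_{r-1})\setminus L(v_r)$. The number of such pairs is at most
$$
\alpha(e,L)\,\alpha(e',L)\le\tfrac12\alpha(e,L)^2+\tfrac12\alpha(e',L)^2.
$$
Each edge is the first edge of at most $2\Delta^{r-1}$ paths of length $r$, and the last edge of equally many. The inequality follows.
\end{proof}

We can now prove the bound announced at the start of this section.

\begin{pro}\label{key}
Let $G$ be a graph with maximum degree $\Delta$, let $k\in[q]$, and let $q\ge 3\Delta\min\{k,2\}$. If $F(\Delta,q,k)>0$, then for every $q$-assignment $L$ of $G$,
$$
P^\star(G,L,k)\ge P^\star(G,q,k)\exp\Big(F(\Delta,q,k)\sum_{e\in E(G)}\alpha(e,L)\Big).
$$
\end{pro}

\begin{proof}
Write $F=F(\Delta,q,k)$ and $\rho=\sum_{r\ge2}w_rp_r\Delta^{r-1}$, so that $F=g-\rho$. We use induction on $\alpha(L)$. If $\alpha(L)=0$, then renaming the colors in each component shows that $P^\star(G,L,k)=P^\star(G,q,k)$.

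Suppose that $\alpha(L)>0$, and let $R(a,b)=\sum_{r\ge2}w_rp_rN_r(a,b)$. By Lemma~\ref{charge},
$$
\sum_{(a,b)}R(a,b)\le\rho\sum_{(a,b)}N_1(a,b),
\qquad \sum_{(a,b)}N_1(a,b)>0.
$$
Since every $R(a,b)$ is non-negative, some pair $(a,b)$ satisfies
$$
N:=N_1(a,b)>0\qquad\text{and}\qquad R(a,b)\le\rho N.
$$
Let $L'=L_{a,b}$ for this pair. If $w_r>0$, then $p_r\le\rho<g$, and the convexity of $z\mapsto(1-g)^z$ gives $1-p_r\ge(1-g)^{p_r/g}$. By Proposition~\ref{gain}, Lemma~\ref{kempe} and Proposition~\ref{loss},
\begin{align*}
(1-g)^N|\Omega(L)|&\ge|\Omega^0(L)|=|\Omega^0(L')|\\
&\ge(1-g)^{R(a,b)/g}|\Omega(L')|\ge(1-g)^{\rho N/g}|\Omega(L')|.
\end{align*}
Hence, by (\ref{omega}),
$$
P^\star(G,L,k)\ge(1-g)^{-FN/g}P^\star(G,L',k)\ge\exp(FN)\,P^\star(G,L',k).
$$
As $\alpha(L')=\alpha(L)-N$ by (\ref{drop}), the induction hypothesis applied to $L'$ completes the proof.
\end{proof}

\section{$k=1$}\label{sec3}

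In this section and the next, we write $\lambda=q/\Delta$ and evaluate $F(\Delta,q,k)$. When $k=1$, only paths of even length contribute to the series in (\ref{defF}).

\begin{lem}\label{F1}
If $q\ge4.4\Delta$, then $F(\Delta,q,1)>1/(64q^2)$.
\end{lem}

\begin{proof}
Here $s=t=q-\Delta$, and
$$
\sum_{r\ge2}w_rp_r\Delta^{r-1}
=\sum_{j\ge1}\frac{\Delta^{2j-1}}{(q-\Delta)^{2j+1}}
=\frac{\Delta}{q(q-\Delta)(q-2\Delta)}.
$$
Thus, by (\ref{gp}) and (\ref{defF}),
$$
q^2F(\Delta,q,1)=\exp\left(-\frac{2}{\lambda-1}\right)-\frac{\lambda}{\lambda-1}\cdot\frac1{\lambda-2}.
$$
The right-hand side increases with $\lambda$ for $\lambda>2$. At $\lambda=4.4$ it equals
$$
\exp(-10/17)-55/102>0.5553-0.5393>1/64.
$$
\end{proof}

Since $P^\star(G,L,1)=P(G,L)$, Proposition~\ref{key} and Lemma~\ref{F1} prove Theorem~\ref{main1}.

\section{$k\ge2$}\label{sec4}

\begin{lem}\label{F2}
If $q\ge8.4\Delta$ and $2\le k\le q$, then $F(\Delta,q,k)>k/(64q^2)$.
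\end{lem}

\begin{proof}
Here $t=q-2\Delta$ and $s=q-3\Delta$, and
$$
\sum_{r\ge2}w_rp_r\Delta^{r-1}
=\frac{k\Delta}{(q-\Delta)s^2}\sum_{j\ge0}\left(\frac{2\Delta}{s}\right)^j
=\frac{k\Delta}{(q-\Delta)(q-3\Delta)(q-5\Delta)}.
$$
Thus
$$
\frac{q^2}{k}F(\Delta,q,k)
=\exp\left(-\frac4{\lambda-2}\right)
-\frac{\lambda}{\lambda-1}\cdot\frac{\lambda}{\lambda-3}\cdot\frac1{\lambda-5}.
$$
The right-hand side increases with $\lambda$ for $\lambda>5$. At $\lambda=8.4$ it equals
$$
\exp(-5/8)-\frac{70.56}{135.864}>0.5352-0.5194>1/64.
$$
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Inequality (\ref{eqmain}) follows from Proposition~\ref{key}, together with Lemma~\ref{F1} if $k=1$ and Lemma~\ref{F2} if $k\ge2$. It implies that $P_l^\star(G,q,k)=P^\star(G,q,k)$.

As $q>\Delta$, the graph $G$ has a proper coloring with colors in $[q]$. Adding $0,1,\dots,k-1$ to this coloring modulo $q$ gives a packing of size $k$, so $P^\star(G,q,k)>0$. By (\ref{eqmain}), $L$ can therefore attain the minimum only if $\alpha(L)=0$. Conversely, every $L$ with $\alpha(L)=0$ attains it.
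\end{proof}

\section{Graphs with $q=(1-o(1))\Delta$}\label{sec5}

We show that the conditions in Theorems~\ref{main} and~\ref{main1} have the right order. The example combines two known constructions: complete multipartite graphs with parts of size three (see Kierstead~\cite{kier}), and the degree reduction of Emden-Weinert, Hougardy and Kreuter~\cite{EHK}.

\begin{pro}\label{sharp}
For every $q\ge2$, there is a graph $G$ with maximum degree less than $q+\sqrt{3q}$ such that $P_l^\star(G,q,k)=0<P^\star(G,q,k)$ for all $k\in[q]$.
\end{pro}

\begin{proof}
Let $H$ be the complete $q$-partite graph with parts of size three. Give the three vertices of each part the lists $[q]$, $\{q,\dots,2q-1\}$, and a $q$-subset of $[2q-1]\setminus\{q\}$. These lists have no common color, so a coloring from them uses at least two colors on each part. Only $2q-1$ colors are available, so $H$ has no proper coloring from these lists.

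Let $r=\lceil\sqrt{3(q-1)}\,\rceil$. To form $G$, replace each vertex $x$ of $H$ by a clique $Q_x$ of order $q-1$ completely joined to an independent set $S_x$ of order $r$. Replace each edge $xy$ of $H$ by one edge between $S_x$ and $S_y$, in such a way that each vertex receives at most $r$ of these edges. This is possible because $H$ is $3(q-1)$-regular. The maximum degree of $G$ is at most $q-1+r<q+\sqrt{3q}$.

Give every vertex of $Q_x\cup S_x$ the list of $x$. In a proper coloring from these lists, each $S_x$ would be monochromatic, and we would obtain a proper coloring of $H$ from its lists. Hence $P_l^\star(G,q,k)=0$.

On the other hand, $H$ has a proper coloring with colors in $[q]$. Giving $S_x$ the color of $x$, and $Q_x$ the other $q-1$ colors, yields such a coloring of $G$. As in the proof of Theorem~\ref{main}, it follows that $P^\star(G,q,k)>0$.
\end{proof}

\section{Further study}

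By Proposition~\ref{sharp}, the best constant $c$ for which $q\ge c\Delta$ forces $P^\star_l(G,q,k)=P^\star(G,q,k)$ lies between $1$ and $8.4$, and between $1$ and $4.4$ when $k=1$. We do not know whether $q\ge\Delta+1$ already suffices. For $k=q$, a positive answer would imply that every $(\Delta+1)$-assignment admits a packing of size $\Delta+1$, as asked in~\cite{bounded}.

\end{document}
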